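# Longitudinal locality of string interactions near black hole horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light-cone estimates suggest that a string falling into a black hole can act on a much later infaller across a null separation of order $\alpha' p^+$, and six-point amplitudes have been read as confirming this. We compute the interaction exactly at tree level in the flat near-horizon geometry. Two null pulses serve as clocks, and the remaining strings are arbitrary in number, mass, spin and boost. For both open and closed strings, the response to the earlier pulse is a sum over real strings propagating from that pulse to the later one. Nothing else contributes at any nonzero separation, so the range of the proposed spreading interaction is zero. The early peaks found at six points come from wavepacket tails, and a contact interaction produces them as well. For closed strings we extend the analysis to any number of source gravitons of equal helicity, by proving that the light-cone sum over mass levels converges absolutely.

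## 1 Introduction

Two objects dropped into a black hole a Schwarzschild time $\Delta t$ apart reach the horizon with a relative boost $e^{\Delta t/2r_s}$. Their separation along the horizon grows at the same rate. An interaction whose range is linear in energy could therefore connect them at very late times, however weak the curvature.

Dodelson and Silverstein [1] argued that string theory contains such an interaction. Refining Susskind's light-cone calculation of the size of a string [2], they estimated that a probe detects an early string across a null separation

$$X\lesssim \frac{p^+}{p_\perp^2+m^2}. \tag{1.1}$$

They concluded that effective field theory fails for a late infaller with $m_2^2\gtrsim r_sE_2/\alpha'$, provided it emits a suitable secondary probe. The estimate is made in a fixed gauge, and the observability of such effects had long been in question [6], so they proposed six-point amplitudes as a test. The test was carried out for open strings in [3, 4] and for closed strings in [5]. In each case an approximate amplitude, folded with Gaussian wavepackets, has a peak at $X\sim\alpha'p^+$. To our knowledge these are the most precise results on the problem, and they were taken to confirm the effect.

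In this paper we replace (1.1) with an exact, gauge-invariant formula. We work at tree level in flat space, as in [1, 3], but at any multiplicity and with no Regge or saddle point approximation. The response of any collection of strings to an early null source and a late null trigger takes the form

$$R=R_{\rm shell}+R_{\rm tail}. \tag{1.2}$$

The first term describes on-shell strings that are produced where the source passes and then travel to the trigger. The second depends only on the parts of the wavefunctions in which the source does *not* precede the trigger. It vanishes identically when the source pulse ends before the trigger begins. Our answer is therefore opposite to that of [1, 3–5]: at this order there is no interaction at a longitudinal distance.

Several ingredients are old. Light-cone string perturbation theory is formally local in $x^+$ [7], as is cubic string field theory in a suitable basis [8]. This does not settle the question, because an infinite sum of local terms need not be local. Indeed, the effect in [3] arises in a regime where the sum over propagators diverges. The link between causality and analyticity is standard; see [9] for its use with null probes. Power-law behavior of string amplitudes under BCFW shifts was derived in [10], and our frequency shift is a real, collinear version of those shifts. We need a bound that holds uniformly down to the real axis, so we prove one separately. What is new here is the position-space formula, its consequence for string spreading, and the convergence result that extends it to many sources.

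We derive (1.2) and compare it to the six-point calculations in Section 2. We then apply it to horizons in Section 3, and close with the limitations of the analysis.

## 2 The range of string interactions

### 2.1 Null pulses as clocks

We use the metric $ds^2=-2dx^+dx^-+dx_\perp^2$ and take all momenta incoming, so outgoing strings have $k^+<0$. We consider connected sphere amplitudes of the bosonic, type II or heterotic string, and color-ordered disk amplitudes of open strings.

To ask when an interaction occurs, we need external states that act as clocks. Following the collinear kinematics of [3], we use two massless bosons, the source $C$ and the trigger $A$, whose only nonzero momentum component is $k^-$. They have fixed transverse polarizations and wavefunctions $f(x^+)$ and $g(x^+)$, which can be any Schwartz functions. Positive-frequency profiles describe single quanta. Compactly supported profiles describe classical pulses, to first order in each.

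We call the other $n\ge2$ strings the laboratory. They are arbitrary physical states with real momenta $k_i$. They can include the late infaller, anything it emits, the scattered source, and further early matter.

Momentum conservation gives $k_C^-=\omega$ and $k_A^-=\Omega-\omega$, where $\Omega=-\sum_ik_i^-$. At fixed laboratory momenta the amplitude is a function $\mathcal A(\omega)$. With $\hat f(\omega)=\int dx\,e^{i\omega x}f(x)$, and with the other momentum delta functions removed, the response is

$$R=\int\frac{d\omega}{2\pi}\,h(\omega)\mathcal A(\omega),\qquad h(\omega)=\hat f(\omega)\,\hat g(\Omega-\omega). \tag{2.1}$$

In position space,

$$h(\omega)=\int dX\,e^{-i\omega X}\varphi(X),\qquad \varphi(X)=\int dy\,e^{i\Omega y}g(y)f(y-X). \tag{2.2}$$

Here $X$ is the time $x^+$ of the trigger minus that of the source. If the source ends before the trigger begins, then $\varphi$ is supported at $X>0$.

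The poles in $\omega$ come from channels that separate $C$ from $A$. Such a channel contains $C$ and a nonempty proper subset $I$ of the laboratory. Writing $k_I=\sum_{i\in I}k_i$, its momentum $K_I$ satisfies

$$K_I^2=k_I^2-2\omega k_I^+ . \tag{2.3}$$

We take the laboratory momenta to be generic, in the following sense:

- Every $k_I^+$ is nonzero.
- $\alpha'k_I^2$ is irrational whenever $I$ has two or more elements.
- Two nested channels are never on shell at the same $\omega$.

These conditions exclude a set of measure zero. The poles are then simple, and with the Feynman prescription [11] each one contributes

$$\frac{r_{I,M}}{K_I^2+M^2-i0},\qquad\text{at}\qquad \omega_{I,M}=\frac{k_I^2+M^2}{2k_I^+}. \tag{2.4}$$

By factorization, $r_{I,M}$ is a sum over physical states of mass $M$ of a product of two on-shell amplitudes. One contains $C$ and $I$, and the other contains $A$ and the rest of the laboratory.

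If $k_I^+>0$, the intermediate string leaves the source and travels toward the trigger. We call this a *source-first* pole. If $k_I^+<0$, we call it a *trigger-first* pole.

The channel containing only $A$ and $C$ sits at $k_A\cdot k_C=0$, where the worldsheet integral can have a pole. By the operator product expansion, its residue is a polynomial in $\omega$. It describes the mutual interaction of the pulses where they overlap. We take the finite part, whose ambiguity is also a polynomial and affects only $X=0$. This issue does not arise on the disk when $A$ and $C$ are not adjacent.

### 2.2 Amplitudes at complex frequency

We now show that for some integer $L$,

$$|\mathcal A(\omega)|\lesssim(1+|\omega|)^L\left(1+|{\rm Im}\,\omega|^{-L}\right),\qquad {\rm Im}\,\omega\ne0. \tag{2.5}$$

In this section $\lesssim$ means up to a constant independent of frequency, and frequencies are measured in any fixed unit. This is the step at which locality could fail. An interaction displaced by $X_*$ would give a factor $e^{i\omega X_*}$, which violates (2.5).

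Place $C$ at $z=0$, $A$ at $z=\infty$, and one laboratory string at $z=\pm1$. Wick's theorem expresses $\mathcal A$ as a finite sum of Koba–Nielsen integrals multiplied by polynomials in $\omega$. Each integrand is a product of powers of $z_i$ and $z_i-z_j$, together with their conjugates on the sphere. Only the powers of $z_i$ depend on $\omega$. It is enough to bound one such integral.

Divide the domain into regions according to the order of the $|z_i|$. In a given region, label the points in increasing order and write

$$z_a/z_{a+1}=u_aw_a,\qquad 0<u_a<1,\quad |w_a|=1,\quad a=1,\dots,d=n-1.$$

On the disk the $w_a$ are fixed signs. Since $z_a-z_{b+1}=-z_{b+1}(1-\prod_{c=a}^bu_cw_c)$, the region contributes a constant times

$$J_\mu(x,\gamma)=\int_{(0,1)^d}\prod_a du_a\,u_a^{x_a-1}\oint\prod_a\frac{dw_a}{2\pi iw_a}\;w^\mu\prod_j\ell_j^{\gamma_j},\qquad \mu\in\mathbb Z^d. \tag{2.6}$$

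On the sphere the factors are $\ell_j=1-u_a\cdots u_b\,(w_a\cdots w_b)^{\pm1}$. On the disk they are $\ell_j=1\pm u_a\cdots u_b$, and $\mu=0$. We add each $1-u_a$ to the list of factors, with exponent zero if it is not already present.

The exponents $\gamma_j$ do not depend on $\omega$. Collecting the powers of $u_a$ gives

$$x_a=\beta K_I^2+\text{real constant},\qquad I=\{1,\dots,a\}, \tag{2.7}$$

with $\beta=\alpha'$ on the disk and $\beta=\alpha'/2$ on the sphere. In particular, ${\rm Im}\,x_a$ is a nonzero multiple of ${\rm Im}\,\omega$. The Koba–Nielsen integral is the sum of the analytic continuations of these regions. We bound it in three steps, treating $x$ and $\gamma$ at first as independent variables.

*Positive exponents.* For ${\rm Re}\,\gamma>0$ the sum $\sum_k|\binom{\gamma}{k}|$ converges, locally uniformly in $\gamma$. If all ${\rm Re}\,\gamma_j>0$, the expansion of $\prod_j\ell_j^{\gamma_j}$ in monomials therefore has absolutely summable coefficients. Integrating term by term,

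$$J_\mu=\sum_{N\in\mathbb N^d}\frac{c_N(\gamma)}{\prod_a(x_a+N_a)},\qquad \sum_N|c_N|<\infty. \tag{2.8}$$

This continues $J_\mu$ to all $x$, with $|J_\mu|\lesssim\prod_a{\rm dist}(x_a,\mathbb Z)^{-1}$.

*General exponents.* The regime of interest in [3] has large negative exponents, where (2.8) diverges. To reach it we use the Bernstein–Sato theorem for several functions [12]. For regular functions $\ell_j$ on a smooth affine variety, there are a nonzero polynomial $b(\gamma)$ and an algebraic differential operator $\mathcal D$, polynomial in $\gamma$, such that

$$b(\gamma)\prod_j\ell_j^{\gamma_j}=\mathcal D\prod_j\ell_j^{\gamma_j+1}. \tag{2.9}$$

Our variety is $\mathbb C^d\times(\mathbb C^*)^d$. Iterate (2.9) $k$ times, insert it in (2.6), and integrate by parts. For large ${\rm Re}\,x$ and ${\rm Re}\,\gamma$ there are no boundary terms, because of the factors $u_a^{x_a}$ and the powers of $1-u_a$. The derivatives then act on $u^{x-1}w^\mu$, and we obtain a finite identity

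$$B(\gamma)J_\mu(x,\gamma)=\sum_sQ_s(x,\gamma)\,J_{\mu_s}(x+\sigma_s,\gamma+k\mathbf 1)\equiv H(x,\gamma). \tag{2.10}$$

Here $B\not\equiv0$ and the $Q_s$ are polynomials, and $\sigma_s\in\mathbb Z^d$. By (2.8), $H$ is holomorphic for ${\rm Re}\,\gamma_j>-k$ and $x_a\notin\mathbb Z$. Locally uniformly in $\gamma$, it obeys

$$|H|\lesssim(1+|x|)^{L_0}\prod_a{\rm dist}(x_a,\mathbb Z)^{-1} \tag{2.11}$$

for some $L_0$. We choose $k$ so that this range contains the physical exponents.

*Zeros of $B$.* String exponents lie in an affine subspace $E$, on which the added exponents vanish and left and right exponents differ by fixed integers. The polynomial $B$ might vanish on $E$. For a generic vector $v$ and $\gamma\in E$, we can write

$$B(\gamma+\zeta v)=\zeta^p\left(B_1(\gamma)+O(\zeta)\right),$$

where $B_1$ is a nonzero polynomial on $E$. On the open part of $E$ where (2.6) converges,

$$B_1J_\mu=\frac1{p!}\,\partial_\zeta^pH(x,\gamma+\zeta v)\Big|_{\zeta=0}.$$

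This identity continues $J_\mu$ within $E$, and its right side obeys (2.11) by Cauchy's inequality. We may therefore assume that $B\not\equiv0$ on $E$.

Now sum over regions, and move along a generic line $\gamma^0+\zeta v'$ in $E$ through the physical exponents $\gamma^0$. We hold the powers of the $z_i$ fixed, so each $x_a$ shifts by $O(\zeta)$. On the disk $|\zeta|\le c\min(1,|{\rm Im}\,\omega|)$, with $c$ small, we still have $|{\rm Im}\,x_a|\gtrsim|{\rm Im}\,\omega|$. The functions $H$ are holomorphic there and obey (2.11).

The integral we want, or its finite part, is the coefficient of $\zeta^0$ in the sum of the ratios $H/B$. This is a finite linear combination of Taylor coefficients of the functions $H$, with weights independent of $\omega$. Cauchy's inequality bounds each coefficient at the cost of a fixed power of the inverse radius. This proves (2.5).

### 2.3 The response at finite separation

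Define

$$G(X)=\int_{{\rm Im}\,\omega=-y}\frac{d\omega}{2\pi}\,e^{-i\omega X}\frac{\mathcal A(\omega)}{(\omega-i)^{L+2}}. \tag{2.12}$$

All poles of $\mathcal A$ are real. By (2.5), the integral converges, is independent of $y>0$, and satisfies

$$|G(X)|\lesssim e^{-yX}(1+y^{-L}).$$

For $X>0$ we send $y\to\infty$ and find $G=0$. For $X<0$ we set $y=1/|X|$ and find $|G|\lesssim(1+|X|)^L$. Hence the boundary value $\mathcal A(\omega-i0)$ is a tempered distribution, and

$$R_{\rm tail}\equiv\int\frac{d\omega}{2\pi}\,h(\omega)\mathcal A(\omega-i0)=(-i)^{L+2}\int_{-\infty}^0dX\,G(X)\,(1+\partial_X)^{L+2}\varphi(X). \tag{2.13}$$

The same argument shows that $\mathcal A(\omega+i0)$ is tempered.

It remains to compare $\mathcal A(\omega-i0)$ with the Feynman amplitude. By (2.3), the two prescriptions agree at trigger-first poles. At a source-first pole, the Feynman amplitude has the additional term $2\pi i\,r_{I,M}\,\delta(K_I^2+M^2)$.

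The sum of these delta functions is tempered. To see this, note from (2.4) that source-first poles are bounded below in $\omega$, while trigger-first poles are bounded above. The sum thus vanishes at large negative $\omega$, and equals $\mathcal A(\omega+i0)-\mathcal A(\omega-i0)$ at large positive $\omega$.

We have arrived at our main result. **For any generic laboratory and any Schwartz profiles,**

$$\boxed{\;R=i\sum_{I:\,k_I^+>0}\;\sum_M\frac{r_{I,M}}{2k_I^+}\,\hat f(\omega_{I,M})\,\hat g(\Omega-\omega_{I,M})\;+\;R_{\rm tail}\;} \tag{2.14}$$

**where**

$$|R_{\rm tail}|\lesssim\int_{-\infty}^0dX\,(1+|X|)^L\left|(1+\partial_X)^{L+2}\varphi(X)\right|. \tag{2.15}$$

**In particular, $R_{\rm tail}=0$ whenever the source ends before the trigger begins.** The sum in (2.14) is $R_{\rm shell}$. It is defined by removing a smooth cutoff on $\omega_{I,M}$, and this limit exists by temperedness.

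Each term of $R_{\rm shell}$ describes two ordinary collisions joined by a real string. Since $k_I^+>0$, the set $I$ contains an incoming string, which crosses the null front of the source. This is the same structure as in a local field theory. A direct action of the source on a detector created later would be an additional term at $X>0$, and there is none.

There are laboratories of any size for which the whole response vanishes. Take the open string ordering

$$(C,\,A,\,\text{in},\dots,\text{in},\,\text{out},\dots,\text{out}).$$

Every channel that contains $C$ but not $A$ consists of $C$ and a final segment of this list, so it has $k_I^+<0$. Then $R=0$ for every source that precedes the trigger, at all energies.

### 2.4 Comparison to six-point amplitudes

The process in [3] is $A+B+C\to\hat A+\hat B+\hat C$ with massless external strings. The collision of $A$ and $B$ produces a detector $D$, which is meant to feel the earlier string $C$. The case called $q=0$ there is exactly our setup, with laboratory $\{B,\hat A,\hat B,\hat C\}$.

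Consider the ordering $A\hat AC\hat C\hat BB$, which was designed to exclude a direct collision of $B$ and $C$. Six channels separate $C$ from $A$:

$$I=\{\hat A\},\quad\{\hat C\},\quad\{\hat A,\hat C\},\quad\{\hat C,\hat B\},\quad\{\hat A,\hat C,\hat B\},\quad\{\hat C,\hat B,B\}.$$

Only the last is source-first, with $k_I^+=p^+_{\hat A}$. It is the complement of the $A\hat A$ channel, so its poles lie at trigger frequencies

$$k_A^-=-\frac{N}{2\alpha'p^+_{\hat A}},\qquad N\in\mathbb Z,$$

with $N\ge0$ in the superstring. An incoming superstring quantum $A$ has no weight at these frequencies, and its entire response is $R_{\rm tail}$.

We can also remove the tails. Take $g_0$ smooth and compactly supported, and set

$$g(y)=g_0(y)-g_0(y-4\pi\alpha'p^+_{\hat A}). \tag{2.16}$$

Then $\hat g$ vanishes at all of the above frequencies. **With this trigger, the full six-point amplitude is exactly zero for every source that ends before the trigger begins.** The trigger is not inert, since $\hat g$ has only isolated zeros, and there is a nonzero response to sources at other times.

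Let us see where the peak in [3] comes from. In the approximation used there, the frequency dependence of interest is an Euler beta function (see eq. (4.2) of [4]),

$$\mathrm B(x,\eta)=\frac{\Gamma(x)\Gamma(1-x-\eta)}{\Gamma(1-\eta)}\,\frac{\sin\pi(x+\eta)}{\sin\pi\eta},\qquad x=\alpha'k_D^2=\text{const}+2\alpha'p^+\omega, \tag{2.17}$$

with $\eta$ fixed, large and negative. In the window $0<x<-\eta$, the sine contains the phases $e^{\pm i\pi x}$. These displace a Gaussian packet by $X=\pm2\pi\alpha'p^+$, giving the peak.

But (2.17) is an integral of the form (2.6), and all of its poles are trigger-first. Its response is therefore exactly (2.13). If we cut the Gaussian off smoothly so that it vanishes at $X\le0$, far from its center, the signal disappears. A small tail can give a sizable signal because $\mathrm B(x,\eta)$ grows like $x^{-\eta}$, and so takes of order $|\eta|$ derivatives of the packet.

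There is a simple check on this interpretation. The function $\sin(\pi\eta)\mathrm B(x,\eta)$ is smooth in $\eta$, and it has the same envelope and phases as (2.17). At $\eta=-k$ it equals

$$\frac{\pi}{k!}(x-1)(x-2)\cdots(x-k). \tag{2.18}$$

This polynomial is a contact interaction, supported at $X=0$, and it produces the same displaced peak. The phenomenon is familiar in optics, where the peak of a smooth pulse can emerge early although its front cannot [13].

The closed string factor in eq. (2.10) of [5] is

$$F=2\pi\frac{\Gamma(1-a)}{\Gamma(a)}\,\frac{\Gamma(1+x)\Gamma(a-1-x)}{\Gamma(x+2-a)\Gamma(-x)},\qquad x=\frac{\alpha'k_D^2}{4},\quad a=-\frac\eta2. \tag{2.19}$$

It is the continuation of $\int d^2z\,|z|^{2x}|1-z|^{-2a}$, so it also obeys (2.5). At integer $a=k\ge2$, the ratio $F/\Gamma(1-a)$ is again a polynomial, proportional to $[x(x-1)\cdots(x-k+2)]^2$.

In this case there are source-first poles at $x=a-1+N$, where the source scatters off the incoming string $B$. Near them,

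$$F\simeq \frac{2\pi\,[(a)_N/N!]^2}{N+a-1-x}.$$

For $\varphi$ supported at $X>0$, equation (2.14) then gives

$$R=\frac{4\pi i}{\alpha'p^+}\int dX\,\varphi(X)\,e^{-i\omega_0X}\,{}_2F_1\!\left(a,a;1;e^{-2iX/\alpha'p^+}\right). \tag{2.20}$$

Here $\omega_0$ is the first of these poles, and the hypergeometric function is a boundary value from inside the unit circle.

For $a>1/2$ this kernel is singular at multiples of $X=\pi\alpha'p^+$. So the scale $\alpha'p^+$ is physical. It is the time taken by the left- and right-moving waves on the struck string $B$ to meet again. These echoes require $B$ to have been excited by the source. The packets in [5] are chosen to make the pole contributions negligible, so the peak found there belongs to $R_{\rm tail}$.

### 2.5 Many sources

It was suggested in [1] that summing over early matter could enhance the effect. Our laboratory can already contain any amount of early matter. For closed strings we can also work to all orders in the source itself.

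Take sources $C_1,\dots,C_{\mathcal N}$ with frequencies $\omega_b$, and one trigger. Let all of them be gravitons with polarization $\epsilon_\mu\epsilon_\nu$, for a single transverse null vector $\epsilon$. Their vertex operators, taken in the zero picture for the superstring, have no contractions with one another.

Define $\rho(z)=\sum_ik_i^+\log(z-z_i)$ and $\tau={\rm Re}\,\rho$. By linearity we can take each laboratory state to be a product of left- and right-movers. The integrand is then a finite sum of terms

$$Q(\omega)\,\exp\Big[\alpha'\sum_b\omega_b\big(\tau(z_A)-\tau(z_b)\big)\Big]\;\Theta\wedge\overline{\Theta'}. \tag{2.21}$$

Here $Q$ is a monomial, and $\Theta,\Theta'$ are multivalued holomorphic top forms on moduli space. These forms have real exponents and do not depend on the $\omega_b$. They are regular where the pulses collide only with one another.

The level curves of $\tau$ cut the sphere into flat cylinders, which meet at the zeros of $d\rho$ and at the pulses. This is Mandelstam's diagram. Up to a set of measure zero, such diagrams cover moduli space exactly once [7, 14]. There is one cell for each cubic tree whose internal edges all carry nonzero $k^+$.

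For an internal edge $e$, consider the side away from the trigger. Let $P_e$ be its total $k^+$, and let $\omega_e$ be the total frequency of its sources. The length $T_e$ and twist $\theta_e$ of the cylinder combine into a plumbing parameter

$$q_e=e^{-T_e/|P_e|+i\theta_e}.$$

These are holomorphic coordinates on the cell, with $0<|q_e|<1$.

Adding lengths along the path from each source to the trigger, the exponential in (2.21) becomes exactly $\prod_e|q_e|^{-\alpha'P_e\omega_e}$. We can also write

$$\Theta=\prod_e dq_e\,q_e^{\xi_e-1}\sum_Nc_Nq^N,$$

where the series is holomorphic in the unit polydisk and the $\xi_e$ are real. The same holds for $\Theta'$, with the same $\xi_e$ and coefficients $c'_N$. Up to a constant, the cell contributes

$$Q(\omega)\sum_N\frac{c_N\,\overline{c'_N}}{\prod_e(x_e+N_e)},\qquad x_e=\xi_e-\frac{\alpha'}2P_e\omega_e. \tag{2.22}$$

As usual for string propagators, the integral over a cell is defined by continuation from large $x_e$ [11]. We adopt this standard rule as the definition of the amplitude in this subsection.

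We claim that (2.22) converges absolutely away from its poles. Let $t_D$ be the distance to a boundary divisor $D$, in a fixed smooth metric on the compactified moduli space with volume form $dV$. Since $\Theta$ has power singularities,

$$|\Theta|^2\lesssim\prod_Dt_D^{-2L_1}\,dV \tag{2.23}$$

for some $L_1>0$. Only divisors whose neck carries momentum $P\ne0$ appear in the product. By genericity, all the others are collisions of pulses alone, where $\Theta$ is regular.

Suppose that one of these $t_D$ is small. In a suitable coordinate, the punctures on one side lie at $|z|\lesssim t_D$ and the rest lie at $|z|\ge1$. Between them,

$$z\frac{d\rho}{dz}=P+O(t_D/|z|)+O(|z|).$$

For a large fixed $\Lambda$, the annulus $\Lambda t_D<|z|<1/\Lambda$ thus contains no pulse and no zero of $d\rho$. In this annulus $\tau$ is radially monotonic, and differs from $P\log|z|$ by a constant up to a bounded error. The diagram therefore has a cylinder of length at least $|P|\log(1/t_D)-O(1)$ separating the two sets of punctures. In other words, $D$ corresponds to an edge $e$ of the tree, and $|q_e|\lesssim t_D$.

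It follows from (2.23) that $\prod_e|q_e|^{2L_1}|\Theta|^2\lesssim dV$ on the cell. The compactified moduli space has finite volume, so the left side is integrable. Performing the angular integrals first, we obtain

$$\sum_N\frac{|c_N|^2}{\prod_e(N_e+1)}<\infty, \tag{2.24}$$

and likewise for $c'_N$. Finally,

$$\frac{N+1}{|x+N|}\le1+\frac{|x-1|}{{\rm dist}(x,\mathbb Z)}.$$

By Cauchy–Schwarz, the sum in (2.22) converges absolutely, and it is bounded by a constant times $\prod_e\big(1+|x_e-1|/{\rm dist}(x_e,\mathbb Z)\big)$. **The full amplitude is thus an absolutely convergent sum of products of point-particle propagators, with numerators polynomial in the frequencies.**

Now take ${\rm Im}\,\omega_b<0$ for every $b$. If an edge has a source on its far side, then $|{\rm Im}\,x_e|\gtrsim|{\rm Im}\,\omega_b|$ for that source. Otherwise $x_e$ is a constant, which is not an integer by genericity. The amplitude is therefore holomorphic in this tube, and is bounded by a product of factors (2.5), one for each source.

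Applying the argument of (2.12) in each variable, we find that its boundary value has a kernel supported where *all* $X_b\le0$. This boundary value agrees with the Feynman amplitude away from source-first poles. For wavepackets whose frequencies avoid those poles, we conclude that

$$|R|\lesssim\int_{X_b\le0}d^{\mathcal N}X\,\Big|\prod_b(1+|X_b|)^L(1+\partial_b)^{L+2}\,\varphi\Big|, \tag{2.25}$$

where $\varphi=\int dy\,e^{i\Omega y}g(y)\prod_bf_b(y-X_b)$ and the derivatives act only on $\varphi$. At every order, an off-shell signal requires each source quantum to lie on the late tail of its wavefunction.

## 3 Early and late infallers near black hole horizons

### 3.1 Notation and kinematics

Near a Schwarzschild horizon the metric is approximately flat, with $x^+\propto e^{v/2r_s}$ for advanced time $v$. An infaller of mass $m$ and Killing energy $E$ crosses the horizon $x^-=0$ with [1]

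$$p^+=\frac{m^2x^+}{4r_sE}. \tag{3.1}$$

For $\Delta t\gg r_s$, its separation from an early source is $X\simeq x^+$. The ratio $X/p^+$ is then independent of $\Delta t$, and $X\lesssim\alpha'p^+$ becomes the condition $m^2\gtrsim r_sE/\alpha'$.

As in [1, 3, 5], we model the interaction in this region by flat-space amplitudes. An ingoing null pulse is our source $C$, and a second pulse $A$ marks the time of the late experiment.

### 3.2 Secondary probes

In the scenario of [1], the late String 2 emits a probe, $2\to2'+3$, and String 3 detects the early source. We let the trigger induce this emission, as in [3, 5]. The laboratory consists of the incoming String 2 and three outgoing strings: $2'$, the scattered probe $\hat3$, and the scattered source $\hat C$.

The probe is exchanged in the channel $I=\{\hat3,\hat C\}$, which has $k_I^+<0$. It therefore contributes nothing at $X>0$. Every source-first channel contains String 2 itself. By (2.14), the whole response arises from the passage of String 2 through the front of the source. This holds for all $m_2$, $m_3$, $p_\perp$ and $\Delta t$, and in particular throughout the window found in [1].

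A massive early string can be treated by including it in the laboratory and using $C$ to mark an event in its history. Equation (2.14) then says that this event influences the late experiment only through real strings that travel between the two.

The length (1.1) still has a meaning. Take a Gaussian $\varphi$ of width $w$ centered at $X_0>0$, whose central frequency is a distance $1/\lambda$ from the probe's pole. For a virtual probe that is supplied with no light-cone energy, (2.3) gives

$$\lambda=\frac{2p^+}{p_\perp^2+m^2}. \tag{3.2}$$

The weight of the packet at $X=0$ is $e^{-X_0^2/2w^2}$, and its weight on the pole is $e^{-w^2/2\lambda^2}$. The product of the two exponents is $X_0^2/4\lambda^2$, so one of these weights is at least $e^{-X_0/2\lambda}$. Thus (1.1) is the distance within which such a packet cannot be both localized and off shell. It is the ordinary formation length of the probe, which is equally present in field theory.

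### 3.3 Where the late infaller meets the source

In the flat-space model, String 2 is continued backward along a straight line, and it crosses the source at an exponentially large center of mass energy. In the black hole it crosses the surface $v=v_1$ on its actual trajectory.

The source has momentum $k_1=-E_1\,dv$. Write $V=1-r_s/r$. A string at rest or falling radially has $p^v=(E-\sqrt{E^2-m^2V})/V$. At the crossing,

$$-2k_1\cdot p=\frac{2E_1m^2}{E+\sqrt{E^2-m^2V}}\le\frac{2E_1m^2}{E}. \tag{3.3}$$

This bound is independent of $\Delta t$. If we identify $R_{\rm shell}$ with the effect of this crossing, as its factorized form indicates, then the large boost between the two infallers plays no role. This identification is a physical interpretation of the flat-space result, rather than a worldsheet calculation in the Schwarzschild background.

Outgoing near-horizon modes are different. They do cross the source at a large boost, and string corrections to the resulting shock wave scattering are important [15]. Those effects belong to $R_{\rm shell}$.

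## 4 Conclusions, caveats, and future directions

We have computed the tree-level response of an arbitrary system of open or closed strings to two null pulses. At nonzero separation it consists entirely of on-shell propagation from the earlier pulse to the later one. The spreading interaction (1.1) is absent, and the collinear six-point evidence for it is accounted for by wavepacket tails. Within the approximations in which it was proposed, this mechanism does not supply the drama sought in connection with the firewall argument [16]. The same reasoning applies to the flat region near a de Sitter horizon.

We do not dispute the root mean square size computed in [2], the transverse spreading of strings, or the values of the Gaussian convolutions in [3, 5]. Our result is that the longitudinal size does not act as an interaction range.

There are several caveats. The derivation is at tree level and in flat space, so it says nothing about loops, nonperturbative effects, or the accumulation of curvature corrections. The clocks are exactly collinear plane waves, although the other strings are arbitrary. We have not repeated the non-collinear analysis of [3], the linear dilaton calculation of [4], or the eikonal resummation of [5]. The extension to many sources covers gravitons of one helicity; with both helicities one must also treat the backreaction of the pulses on each other.

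The most interesting next step is higher genus. The Mandelstam decomposition remains available there, but some degenerations carry zero $k^+$, and the argument leading to (2.24) does not control them. They are a natural place to look for any longitudinal nonlocality that survives in string perturbation theory.
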